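\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\tr{\operatorname{tr}}
\def\Ric{\operatorname{Ric}}
\def\Rm{\operatorname{Rm}}
\def\Vol{\operatorname{Vol}}
\def\Td{\operatorname{Td}}
\def\ch{\operatorname{ch}}
\def\p{\partial}
\def\e{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\ddb{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title{The K\"ahler-Ricci flow around a Riemannian metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study K\"ahler metrics which are uniformly equivalent, with an arbitrary constant, to a complete Riemannian metric of sectional curvature bounded above. The reference metric need have no relation to the complex structure. On compact manifolds, on Stein manifolds, and in the setting of Chau and Lee, we obtain a complete K\"ahler-Ricci flow whose existence time and distance distortion from below are controlled by the Riemannian data alone. On compact surfaces with scalar curvature bounded below we obtain the curvature estimate $C/t$. We also show that on a compact manifold a bi-Lipschitz bound controls the mean scalar curvature of a K\"ahler metric and leaves finitely many possibilities for the Chern classes.
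\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected manifold of real dimension $2n$. Given a complex structure $J$ and a K\"ahler metric $g_0$ on $M$, we look for complete solutions of the K\"ahler-Ricci flow
\begin{equation}\label{krf}
\frac{\p}{\p t}g_{i\bar j}=-R_{i\bar j},\qquad g(0)=g_0.
\end{equation}
Shi \cite{Shi} found such a solution when $g_0$ is complete with bounded curvature. Simon \cite{Simon} showed that for the Ricci flow it is enough to have $h\le g_0\le(1+\e(n))h$ for some complete Riemannian metric $h$ of bounded curvature, and Huang and Tam \cite[Theorem 5.2]{HT} obtained a solution of \eqref{krf} under the same hypothesis. Chau and Lee \cite{CL} then replaced $1+\e(n)$ by any constant, provided that $h$ is itself K\"ahler for the same complex structure $J$.

This leaves open whether the K\"ahler condition on $g_0$ alone can take the place of smallness. We therefore fix a complete \emph{Riemannian} metric $h$ and $\lambda\ge1$, and let the complex structure vary:
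\[
S(\lambda,h):=\{(J,g_0):\ (J,g_0)\text{ is a smooth K\"ahler structure and } h\le g_0\le\lambda h\}.
\]
The complex structures in this class have no common modulus of continuity, so the Schwarz lemma cannot be applied to $h$. Our main result is the following. Here $\Box=\p_t-g^{i\bar j}\p_i\p_{\bar j}$ and $R=g^{i\bar j}R_{i\bar j}$.

\begin{thm}\label{main}
There are $c(n,\lambda),C(n,\lambda)>0$ with the following property. Suppose $h$ has sectional curvature at most $K$, where $K\ge0$. Let $(J,g_0)\in S(\lambda,h)$, and assume one of the following:
\begin{enumerate}
\item[(a)] $g_0$ is uniformly equivalent, with any constant, to a complete K\"ahler metric of bounded curvature on $(M,J)$, as is the case when $M$ is compact;
\item[(b)] $(M,J)$ is an increasing union of relatively compact, smoothly bounded, strictly pseudoconvex domains, as is the case when it is Stein.
\end{enumerate}
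Then \eqref{krf} has a smooth complete solution on $M\times[0,T)$, where $T=c/K$, and $T=\infty$ if $K=0$. For $t<T$:
\begin{enumerate}
\item[(1)] $d_{g(t)}(x,y)\ge d_{g_0}(x,y)-C\sqrt t$ for all $x,y\in M$;
\item[(2)] the equation $\Box w=\tr_{g(t)}g_0$ has a smooth solution with $0\le w\le Ct$.
\end{enumerate}
In case (a), each $g(t)$ with $t>0$ has bounded curvature and is equivalent to $g_0$, and $\int_0^t s|R(x,s)|\,ds\le Ct$ for all $x\in M$.
\end{thm}

\begin{rem}
Conditions (a) and (b) do not enter the constants, and no lower bound on the curvature or injectivity radius of $h$ is needed. Estimate (1) is the distance estimate of Hamilton and Perelman, which is usually deduced from $|\Rm|\le C/t$. Estimate (2) is an averaged form of $g(t)\ge C^{-1}g_0$. The pointwise form fails in $S(\lambda,h)$ even for $n=1$, as smoothed cones show.
\end{rem}

For compact surfaces, a lower bound on the initial scalar curvature gives the full curvature estimate of Simon's theorem, for every $\lambda$.

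\begin{thm}\label{surface}
There are $T_1(\lambda),C(\lambda)>0$ with the following property. Let $(M^4,h)$ be compact, with $|\sec|\le1$ and injectivity radius at least $1$. If $(J,g_0)\in S(\lambda,h)$ and $R(g_0)\ge-1$, then
\[
|\Rm(g(t))|\le C/t,\qquad \operatorname{inj}(g(t))\ge\sqrt t/C\qquad\text{for }0<t\le T_1.
\]
In particular, for fixed $(M,h)$ these complex structures form a precompact set in $C^\infty$ modulo diffeomorphisms.
\end{thm}

Theorem \ref{main} limits how fast the flow can shrink. The next result limits how fast its volume can grow. It has no Riemannian analogue: by Lohkamp \cite{Lo}, in dimensions at least three every metric is a $C^0$ limit of metrics with arbitrarily negative scalar curvature.

\begin{thm}\label{mean}
Let $(M,h)$ be compact with $|\sec|\le K$, and let $(J,g_0)\in S(\lambda,h)$. Then
\[
\Big|\int_M R(g_0)\,dV_{g_0}\Big|\le C(n,\lambda)K\Vol(g_0).
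\]
Consequently $|\Vol(g(t))-\Vol(g_0)|\le C(n,\lambda)Kt\Vol(g_0)$ for $t<T$.
\end{thm}

The same method gives a finiteness theorem with no curvature hypothesis.

\begin{thm}\label{finite}
Let $(M,h)$ be compact. As $(J,g_0)$ ranges over $S(\lambda,h)$, the total Chern class of $J$ takes finitely many values in $H^*(M;\mathbb Z)$. The members of $S(\lambda,h)$ with integral K\"ahler class fall into finitely many deformation types.
\end{thm}

We do not know whether (a) and (b) can be dropped from Theorem \ref{main}, nor whether the bound $|\Rm|\le C/t$ holds beyond the cases covered by Theorem \ref{surface} and \cite{CL}.

The main tool for Theorem \ref{main} is a maximum principle on the space of holomorphic discs (Theorem \ref{mp}). It is a parabolic version of a method recently developed for a fixed metric on a compact manifold. Du, Guo and Xie \cite{DGX} computed the second variation of area in a frame which is unitary on the boundary. Extremal discs were used in \cite{OAI} for Kobayashi's ampleness conjecture; see also \cite{Zhang}. Li, Sun, Wang and Zhou \cite{LSWZ} constructed rational curves by minimizing area plus a convex function of a Nevanlinna integral. Lemma \ref{variation}, with its constant $n+1$, and the radial comparison in Claim \ref{regular} are adapted from these works. For compact $M$, the lower bound on $T$ by itself also follows from the cone theorem \cite{LSWZ} and a lower bound for the area of rational curves. Theorem \ref{surface} combines estimate (1) with Bamler's structure theory \cite{B2}. Theorems \ref{mean} and \ref{finite} use the bi-Lipschitz stability of the Hodge Laplacian \cite{Do}, Gromov's twist by real multiples of the K\"ahler form \cite{Gr}, and Roe's localization of the index \cite{Roe}.

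Section 2 collects estimates for discs, and \S3 applies them to the flow. The four theorems are proved in \S\S4--7.

\section{Estimates for holomorphic discs}

We write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and $|\xi|^2=g_{i\bar j}\xi^i\bar\xi^j$, and similarly $\eta(\xi,\bar\zeta)=\eta_{i\bar j}\xi^i\bar\zeta^j$ for a real $(1,1)$ form $\eta$. The Riemannian metric is normalized so that a holomorphic curve has area $\int\omega$.

A \emph{disc} is a holomorphic map $f$ defined on the unit disc $\D$. Put $f_r(z)=f(rz)$, and let $m_r$ denote the mean over the circle $|z|=r$. The area and the Nevanlinna integral of $f$ are
\[
A_\eta(f)=\frac1{2\pi}\int_\D f^*\eta,\qquad
Q_\eta(f)=\frac1{2\pi}\int_\D\log\frac1{|z|^2}\,f^*\eta=\int_0^1A_\eta(f_r)\frac{2\,dr}r.
\]
Thus $A_\omega(f)$ is the mean of $|f'|^2$ over $\D$. Jensen's formula reads
\begin{equation}\label{jensen}
Q_{\ddb u}(f_r)=m_r(u\circ f)-u(f(0)).
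\end{equation}
If $-C\omega\le\eta\le C\omega$, then
\begin{equation}\label{tail}
|Q_\eta(f)-Q_\eta(f_r)|\le 2C A_\omega(f)\log(1/r).
\end{equation}

Suppose $f$ is nonconstant and $\ddb\log|f'|^2\ge-f^*\sigma$ for a form $\sigma\ge0$. If the holomorphic sectional curvature of $\omega$ is at most $\Lambda$, this holds with $\sigma=\Lambda\omega$. Jensen's formula and the concavity of the logarithm then give
\begin{equation}\label{submean}
|f'(0)|^2\le e^{Q_\sigma(f_r)}m_r(|f'|^2),\qquad\text{hence}\qquad |f'(0)|^2\le e^{Q_\sigma(f)}A_\omega(f).
\end{equation}

\begin{lma}\label{bubble}
Let $\omega$ have holomorphic sectional curvature at most $\Lambda>0$. For each $L>0$ there are $B,c>0$ such that the following holds. If a disc $f$ has $\sup(1-|z|)|f'|>B$, then there is $D(z_0,\rho)\Subset\D$ such that $\tilde f(z)=f(z_0+\rho z)$ satisfies
\[
Q_\omega(\tilde f)\ge L,\qquad A_\omega(f)-A_\omega(\tilde f)\ge c.
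\]
\end{lma}

\begin{proof}
Choose $\ell>1$ with $2e^{-4\Lambda}\log\ell\ge L$, and let $B=4\ell$. For some $r<1$ the maximum of $(r-|z|)|f'|$ over $|z|\le r$ exceeds $B$. Let it be attained at $z_0$, and put $F(\zeta)=f(z_0+\zeta/|f'(z_0)|)$. Then $|F'(0)|=1$, and $|F'|\le2$ on $|\zeta|\le2\ell$. By \eqref{submean}, $m_s(|F'|^2)\ge e^{-4\Lambda s^2}$ for $s\le2\ell$. Hence $A_\omega(F_1)\ge e^{-4\Lambda}$ and $Q_\omega(F_\ell)\ge L$. Also $A_\omega(F_{2\ell})-A_\omega(F_\ell)\ge e^{-16\Lambda\ell^2}$. Take $\tilde f=F_\ell$.
\end{proof}

Let $f$ be a disc in a K\"ahler manifold $(X,\omega)$ which is continuous on $\overline\D$ and of class $W^{1,3}$. We will use two known facts.
\begin{enumerate}
\item[(F1)] The graph of $f$ over $\overline\D$ has a neighborhood in $\C\times X$ which is biholomorphic, by a map preserving the first coordinate, to an open subset of $\C\times\C^n$ \cite[Theorem 1.2]{Fo}.
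\item[(F2)] The bundle $f^*T^{1,0}X$ has a holomorphic $W^{1,3}$ frame $e_1,\dots,e_n$ which is unitary along $\p\D$. This is spectral factorization; see \cite{BR}, and \cite{LSWZ} for this regularity.
\end{enumerate}

\begin{lma}\label{variation}
Let $f$ be as above, and let $\eta$ be a smooth closed real $(1,1)$ form on $X$. There are $n$ families $f^j_\tau$ of $W^{1,3}$ discs, holomorphic in $\tau\in\C$ near $0$, with $f^j_0=f$ and $f^j_\tau(0)=f(0)$, such that at $\tau=0$
\begin{enumerate}
\item[(i)] $\p_\tau Q_\eta(f^j_\tau)=0$ for each $j$;
\item[(ii)] $\sum_j\p_\tau\p_{\bar\tau}Q_\eta(f^j_\tau)=m_1((\tr_\omega\eta)\circ f)$;
\item[(iii)] $\sum_j\p_\tau\p_{\bar\tau}A_\omega(f^j_\tau)\le n+1-A_{\Ric(\omega)}(f)$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\xi$ be a holomorphic $W^{1,3}$ section of $f^*T^{1,0}X$ with $\xi(0)=0$. In the chart (F1), set $F(\tau,z)=f(z)+\tau\xi(z)$. The $\tau$ derivatives of $\eta(F_z,\overline{F_z})$ are bounded by a multiple of $1+|f'|^2+|\xi'|^2$. So we may differentiate $A$ and $Q$ under the integral, and their derivatives are the limits as $r\to1$ of those for the restriction to $|z|<r$.

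Since $F^*\eta$ is closed, at $\tau=0$ we have
\[
\p_\tau\,\eta(F_z,\overline{F_z})=\p_z\,\eta(\xi,\overline{f'}),\qquad
\p_\tau\p_{\bar\tau}\,\eta(F_z,\overline{F_z})=\p_z\p_{\bar z}\,\eta(\xi,\bar\xi),
\]
and likewise for $\omega$. Integration by parts gives
\begin{gather}
\p_\tau Q_\eta=\ell(\xi):=\frac1\pi\int_\D\frac{\eta(\xi,\overline{f'})}{z}\,dx\,dy,\qquad
\p_\tau\p_{\bar\tau}Q_\eta=m_1(\eta(\xi,\bar\xi)),\label{varQ}\\
\p_\tau\p_{\bar\tau}A_\omega=\lim_{r\to1}\frac r2\frac d{dr}m_r(|\xi|^2).\label{varA}
\end{gather}

Take the frame (F2). After a constant unitary change, $\ell(ze_j)=0$ for $j\ge2$. Put $\xi_j=ze_j$ for these $j$. For $|\alpha|\le1$ let $b_\alpha(z)=(z-\alpha)/(1-\bar\alpha z)$. By dominated convergence $\alpha\mapsto\ell(zb_\alpha e_1)$ is continuous on $\overline\D$. On $\p\D$ it equals $-\alpha\,\ell(ze_1)$, so it vanishes at some $\alpha\in\overline\D$. Put $\xi_1=zb_\alpha e_1$. The fields $\xi_j$ are unitary along $\p\D$, and (i) and (ii) follow from \eqref{varQ}.

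Let $H$ be the Gram matrix of the $\xi_j$. The section $\xi_1\wedge\dots\wedge\xi_n$ has $k\le n+1$ zeros in $\D$, counted with multiplicity. For $r$ near $1$, the Poincar\'e-Lelong formula gives
\[
\frac r2\frac d{dr}m_r(\log\det H)=k-A_{\Ric(\omega)}(f_r).
\]
The function $q(r)=m_r(\tr H-n-\log\det H)$ is nonnegative and tends to $0$ as $r\to1$. By \eqref{varA} and the last formula, $q'(r)$ has a limit as $r\to1$. This limit cannot be positive, which is (iii).
\end{proof}

The next lemma is the only place where $h$ enters the proof of Theorem \ref{main}.

\begin{lma}\label{small}
There are $\delta(\lambda),C(\lambda)>0$ with the following property. Suppose $h$ is complete with $\sec\le K$, and $(J,g_0)\in S(\lambda,h)$. If $f$ is a disc with $A:=A_{\omega_0}(f)<\infty$ and $KA\le\delta$, then
\[
Q_{\omega_0}(f)\le CA,\qquad m_r\big(d_{g_0}(f(0),f(\cdot))\big)\le C\sqrt A\quad\text{for all }r<1.
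\]
\end{lma}

\begin{proof}
The case $K=0$ follows from that of small $K>0$, so by scaling we may take $K=1$. We may also assume that $f$ is holomorphic near $\overline\D$. The exponential map of $h$ is a local diffeomorphism on the ball of radius $\pi$ in each tangent space. Say that $f$ \emph{lifts over $D(z,r)$ within $\rho$} if $f=\exp_{f(z)}\circ F$ on $\overline{D(z,r)}$, where $F$ is continuous, $F(z)=0$ and $|F|\le\rho$.

\begin{claim}\label{chain}
Suppose $f$ lifts over $D(y,r')$ within $\rho$ for each $y\in\overline{D(z,r)}$. If $r\le kr'$ and $k\rho\le1$ for an integer $k$, then $f$ lifts over $D(z,r)$ within $k\rho$.
\end{claim}

\begin{proof}
By the Gauss lemma, a path of length at most $\rho$ starting at $\exp_{f(z)}\xi$, with $|\xi|\le1$, lifts to a path starting at $\xi$ and lying in the ball of radius $|\xi|+\rho$. Lifting radial geodesics therefore maps the $\rho$-ball of $T_{\exp\xi}M$ into $T_{f(z)}M$, compatibly with the exponential maps. Composing these maps with the given local lifts, we lift $f$ along each radius of $D(z,r)$ in $k$ steps. By the monodromy theorem the radial lifts form a continuous map.
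\end{proof}

Put $E(y,\rho)=\int_{D(y,\rho)}f^*\omega_0$.

\begin{claim}\label{iso}
If $f$ lifts over $D(y',2\rho)$ within $1$ for some $y'\in\p D(y,\rho)$, then $E(y,\rho)\le\pi\lambda\rho\,\p_\rho E(y,\rho)$.
\end{claim}

\begin{proof}
Let $L$ be the $g_0$-length of $f|_{\p D(y,\rho)}$. The lifted loop passes through the origin, so it lies in the ball of radius $\min(1,L/2)$. By Rauch's theorem, Jacobi fields vanishing at the origin have nondecreasing length in this ball. Hence the geodesic cone over the loop has $h$-area at most $L^2/2$. The form $\exp^*\omega_0$ is exact on the ball, so Stokes' theorem and Wirtinger's inequality give $E\le\lambda L^2/2$. Finally $L^2\le2\pi\rho\,\p_\rho E$, because $f$ is conformal.
\end{proof}

Let $\gamma=1/(\pi\lambda)$, and consider the statement

\smallskip
$P(r_0)$: $f$ lifts over $D(z,r)$ within $1/100$ whenever $r\le r_0$ and $D(z,10r)\subset\D$.
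\smallskip

\noindent It holds for small $r_0$. Assume $P(r_0)$, and let $r\le2r_0$ and $D(z,10r)\subset\D$. Then $f$ lifts over $D(y,r/5)$ within $1/100$ for all $y\in\overline{D(z,8r)}$. By Claim \ref{chain}, it lifts within $1/5$ over every disc of radius at most $4r$ in $D(z,8r)$. So Claim \ref{iso} gives
\begin{equation}\label{morrey}
E(y,\rho)\le2\pi A\,(\rho/2r)^\gamma\qquad\text{for }y\in D(z,2r),\ \rho\le2r.
\end{equation}
Let $F$ be the lift over $D(z,2r)$. By the Gauss lemma the gradient of $|F|$ is at most $\sqrt2|f'|$. Morrey's Dirichlet growth theorem and \eqref{morrey} give $|F|\le C(\lambda)\sqrt A$ on $D(z,r)$. If $\delta$ is small, this proves $P(2r_0)$.

Thus \eqref{morrey} holds with $y=z=0$ and $r=1/10$. It follows that $A_{\omega_0}(f_\rho)\le5\rho^\gamma A$ for all $\rho\le1$, and $Q_{\omega_0}(f)\le10A/\gamma$. By the Cauchy-Schwarz inequality on dyadic annuli,
\[
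m_r\big(d_{g_0}(f(0),f(\cdot))\big)\le\sqrt2\int_0^1m_\rho(|f'|)\,d\rho\le C\sum_{j\ge0}A_{\omega_0}(f_{2^{-j}})^{1/2}\le C\sqrt A.\qedhere
\]
\end{proof}

\section{Estimates for the K\"ahler-Ricci flow}

The following maximum principle bounds a solution of the heat equation in terms of discs of small area in the \emph{initial} metric. None of the constants in its hypotheses appears in its conclusion.

\begin{thm}\label{mp}
Let $(X^n,\hat h)$ be a complete K\"ahler manifold with holomorphic sectional curvature bounded above. Let $g(s)$, $s\in[0,t]$, be a smooth K\"ahler-Ricci flow and $\theta$ a K\"ahler form, both uniformly equivalent to $\hat h$. Suppose $v$ is smooth on $X\times[0,t]$, that $v$ and $|\ddb v|_{\hat h}$ are bounded, and that
\[
\Box v=\tr_{g}\theta,\qquad v(\cdot,0)=v_0.
\]
Then for every $p\in X$ and $a>(n+1)t$,
\[
v(p,t)-v_0(p)\le\beta:=\sup\big\{Q_{\theta+\ddb v_0}(f):\ A_{\omega(0)}(f)\le a\big\}.
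\]
\end{thm}

\begin{proof}
Suppose instead that $b:=v(p,t)-v_0(p)>\beta$. Put $\eta_s=\theta+\ddb v(\cdot,s)$. For a disc $f$ of finite area define
\[
P(f,s)=Q_{\eta_s}(f)+v(f(0),s)-v_0(f(0)).
\]
If $f$ is continuous on $\overline\D$, then by \eqref{jensen}
\begin{equation}\label{P}
P(f,s)=Q_\theta(f)+m_1\big(v(f(\cdot),s)\big)-v_0(f(0)).
\end{equation}
Applying this to $f_r$ shows that $P(f,s)\ge Q_\theta(f)-2\sup|v|$ for every $f$.

Choose $\mu>n+1$ with $\mu t<a$. Let $\chi(y)=\kappa\max(b-y,0)^3$, with $\kappa$ so large that $\chi(\beta)\ge a$. Consider
\[
I(f,s)=A_{\omega(s)}(f)+\mu s+\chi(P(f,s))\ge0.
\]
By the definition of $\beta$, we have $I(f,0)\ge a$ for every $f$. For the constant disc at $p$, we have $I(f,t)=\mu t$. Hence $I_*:=\inf I<a$. In the next three claims, norms are taken with respect to $\hat h$.

\begin{claim}\label{bloch}
There are $B>0$ and $c\in(0,a-I_*)$ such that $I(f,s)<I_*+c$ implies $(1-|z|)|f'|\le B$ on $\D$.
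\end{claim}

\begin{proof}
Apply Lemma \ref{bubble} to $\hat h$, with $L$ so large that $Q_{\omega_{\hat h}}\ge L$ forces $P\ge b$. If the bound fails, we get $\tilde f$ with $\chi(P(\tilde f,s))=0$. Since the metrics are uniformly equivalent, $A_{\omega(s)}(\tilde f)\le A_{\omega(s)}(f)-c$ for a fixed $c>0$. Thus $I(f,s)\ge I(\tilde f,s)+c\ge I_*+c$.
\end{proof}

Choose $\e>0$ so small that $I_\e(f,s):=I(f,s)+\e\,d_{\hat h}(p,f(0))$ has infimum less than $I_*+c$.

\begin{claim}
The functional $I_\e$ has a minimizer $(f,s)$, and $s>0$.
\end{claim}

\begin{proof}
Along a minimizing sequence $(f_k,s_k)$ the centers $f_k(0)$ and the areas are bounded. By Claim \ref{bloch} and completeness, we may assume that $s_k\to s$ and that $f_k\to f$ smoothly on compact subsets of $\D$. The area is lower semicontinuous. The forms $\eta_s$ are uniformly bounded, so \eqref{tail} gives $P(f_k,s_k)\to P(f,s)$. Thus $(f,s)$ is a minimizer. Since $I(f,s)<a$, we have $s>0$.
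\end{proof}

\begin{claim}\label{regular}
The disc $f$ is continuous on $\overline\D$ and of class $W^{1,3}$.
\end{claim}

\begin{proof}
Compare $f$ with $f_r$, which has the same center. Since $P$ is bounded below, $\chi$ is Lipschitz on its range. So \eqref{tail} gives
\begin{equation}\label{collar}
\int_{r<|z|<1}|f'|^2\,dx\,dy\le C(1-r)\qquad\text{for }r\ge1/2.
\end{equation}
Apply \eqref{submean} to the restriction of $f$ to $D(z,(1-|z|)/2)$. Its Nevanlinna integral is at most $B^2$ by Claim \ref{bloch}, and its area is at most $C(1-|z|)$ by \eqref{collar}. Hence $|f'(z)|\le C(1-|z|)^{-1/2}$. As $\hat h$ is complete, $f$ extends continuously to $\overline\D$. By \eqref{collar} again, the integral of $|f'|^3$ over $2^{-j-1}<1-|z|<2^{-j}$ is at most $C2^{-j/2}$, which is summable.
\end{proof}

Now apply Lemma \ref{variation} to $f$, $\omega(s)$ and $\eta_s$. Write
\[
m=m_1\big((\tr_{\omega(s)}\eta_s)\circ f\big)=m_1\big(\p_sv(f(\cdot),s)\big).
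\]
The variations fix the center, and by (i) the term involving $\chi''$ vanishes. Minimality therefore gives
\[
0\le\sum_j\p_\tau\p_{\bar\tau}I(f^j_\tau,s)\le n+1-A_{\Ric(\omega(s))}(f)+\chi'(P)\,m.
\]
Since $s>0$, we may also decrease $s$. By \eqref{krf} and \eqref{P},
\[
0\ge\p_sI(f,s)=\mu-A_{\Ric(\omega(s))}(f)+\chi'(P)\,m.
\]
Subtracting gives $\mu\le n+1$, a contradiction.
\end{proof}

For the rest of this section, let $h$ and $(J,g_0)$ be as in Theorem \ref{main}. Put $T=\delta/((n+2)K)$, with $\delta$ from Lemma \ref{small}. We consider an open set $X\subset M$ with complete K\"ahler metrics $\hat g$ and $\hat h$ of one of the following kinds.

\smallskip
(A) $X=M$ and $\hat g=g_0$, and $\hat h$ has bounded curvature and is uniformly equivalent to $g_0$.

\smallskip
(B) $X=\{\rho<0\}\Subset M$ is smoothly bounded, with a defining function $\rho$ which is strictly plurisubharmonic near $\p X$. Both $\hat g$ and $\hat h$ have K\"ahler form
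\[
\hat\omega=\omega_0+\ddb\,\psi(-\log(-\rho)),
\]
where $\psi$ is smooth and convex, vanishes on $(-\infty,L]$, and has slope $1$ near $+\infty$. For large $L$ we have $\hat g\ge g_0$, with equality on any prescribed compact subset of $X$. By the computation of Cheng and Yau \cite[\S1]{CY}, $\hat g$ is complete with bounded geometry of all orders, its holomorphic sectional curvature is negative near $\p X$, and all $\hat g$-covariant derivatives of $\omega_0$ are bounded.

\smallskip
In both cases $\hat g\ge g_0$, and there is $\Lambda$ such that every nonconstant disc in $X$ satisfies
\begin{equation}\label{H}
\ddb\log|f'|^2_{\hat h}\ge-\Lambda f^*\omega_0.
\end{equation}
In case (B) this holds because $\hat h$ and $g_0$ are equivalent on the compact set where the holomorphic sectional curvature of $\hat h$ can be positive.

\begin{prop}\label{apriori}
There is a K\"ahler-Ricci flow $g(t)$ on $X\times[0,T)$ starting from $\hat g$. It is uniformly equivalent to $\hat h$ on compact time intervals and has bounded curvature for $t>0$. With $C=C(n,\lambda)$:
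\begin{enumerate}
\item[(1)] there is a smooth solution of $\Box w=\tr_g\omega_0$ with $0\le w\le Ct$;
\item[(2)] if $u_0\in C_c^\infty(X)$ and $|\nabla u_0|_{g_0}\le1$, then the bounded solution of $\Box u=0$ with initial value $u_0$ satisfies $|u-u_0|\le C\sqrt t$ and $|\nabla u|_{g(t)}\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{CL}, there is a solution on a maximal interval $[0,S)$ such that, on each $[0,S']$ with $S'<S$, the metrics are uniformly equivalent to $\hat h$ and $t|\Rm|$ is bounded. The maximum principle holds for bounded functions on $X\times[0,S']$, since $\hat h$ has an exhaustion function with bounded complex Hessian \cite{Tam}.

We first check the hypotheses of Theorem \ref{mp}. Let
\[
\hat w=nt+\int_0^tsR(s)\,ds.
\]
Since $\p_t\Ric=\ddb R$, we have $\hat\omega+\ddb\hat w=\omega(t)+t\Ric(\omega(t))$. Hence $\Box\hat w=\tr_g\hat\omega$, and $\hat w$ and $\ddb\hat w$ are bounded on $[0,S']$. In particular $\hat w\ge0$.

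In case (B), linear parabolic theory in bounded geometry gives $w\ge0$, with $w(\cdot,0)=0$, and $u$, both with bounded derivatives on $[0,S']$. In case (A) take $w=\hat w$. In this case the maximum principle gives $|u-u_0|\le C't$, where $C'$ denotes constants which are not claimed to be uniform. Interior estimates at scale $\sqrt t$ then bound $\nabla u$ and $\ddb u$ outside a compact neighborhood of the support of $u_0$. Inside that neighborhood they are bounded by smoothness. In both cases $\Box|\nabla u|^2\le0$, so $|\nabla u|\le1$.

Let $t<\min(S,T)$ and $a=(n+2)t$, and let $f$ be a disc in $X$ with $A_{\hat\omega}(f)\le a$. Lemma \ref{small} applies to $f$ and to its compositions with automorphisms of $\D$. Together with \eqref{submean} and \eqref{H}, it bounds $(1-|z|)|f'|_{\hat h}$. Hence
\begin{equation}\label{hatQ}
Q_{\hat\omega}(f)\le C',
\end{equation}
where $C'$ is independent of $f$ and stays bounded for bounded $t$.

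Apply Theorem \ref{mp} with $\theta=\omega_0+\e\hat\omega$ and $v=w+\e\hat w+\sigma u$, where $\e>0$ and $\sigma\in\R$. By Lemma \ref{small}, \eqref{jensen} and \eqref{hatQ}, at time $t$ we get
\begin{equation}\label{combined}
w+\e\hat w+\sigma(u-u_0)\le Ct+\e C'+C|\sigma|\sqrt t.
\end{equation}
Let $\e\to0$. Taking $\sigma=0$ gives (1), and taking $\sigma=\pm\sqrt t$ gives (2), for $t<\min(S,T)$.

Suppose $S<T$. By \eqref{combined}, $\hat w$ is bounded on $X\times[0,S)$. The parabolic Schwarz lemma gives
\[
\Box\log\tr_g\hat h\le C'\tr_g\hat\omega=C'\,\Box\hat w,
\]
so $\tr_g\hat h$ is bounded on $X\times[0,S)$. Since $R\ge-n/t$, the volume form is bounded above on $[S/2,S)$. Thus $g(t)$ stays uniformly equivalent to $\hat h$ up to time $S$. Then \cite[Theorem 1.1]{CL}, applied at a time close to $S$, continues the flow beyond $S$. This contradiction shows that $S\ge T$.
\end{proof}

\section{Proof of Theorem \ref{main}}

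In case (a), apply Proposition \ref{apriori} in setting (A). Given $x,y$, approximate the function $\max(d_{g_0}(x,y)-d_{g_0}(x,\cdot),0)$ uniformly by smooth compactly supported $1$-Lipschitz functions $u_0$. For each of these,
\begin{equation}\label{dist}
u_0(x)-u_0(y)-2C\sqrt t\le u(x,t)-u(y,t)\le d_{g(t)}(x,y).
\end{equation}
This proves (1), and (2) is part of the proposition. The last assertion follows from $w=\hat w\le Ct$ and $|R|\le R+2n/t$.

In case (b), let $X_j$ be the exhausting domains. Choose $\hat g_j$ as in (B), equal to $g_0$ on compact sets which exhaust $M$. Let $g_j(t)$ and $w_j$ be given by Proposition \ref{apriori}.

\begin{claim}\label{local}
For each compact $Z\subset M$ and each finite $T'<T$ there is $C_Z$ such that $C_Z^{-1}g_0\le g_j(t)\le C_Zg_0$ on $Z\times[0,T']$ for all large $j$.
\end{claim}

\begin{proof}
Let $C$ be the constant of Proposition \ref{apriori}. As $g_0$ is complete, there is a $1$-Lipschitz $u_0\in C_c^\infty(M)$ with $u_0\ge2C\sqrt{T'}+2$ on $Z$. Take $j$ so large that $\hat g_j=g_0$ near the support of $u_0$, and drop the index $j$. Put $\phi=u-C\sqrt{T'}-1$. Then $\phi\ge1$ on $Z$, and $\phi<0$ outside the support of $u_0$. Also $\phi\le\sup u_0$, $\Box\phi=0$ and $|\p\phi|^2_g\le1$.

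Let $\Lambda_0\ge0$ bound the bisectional curvature of $g_0$ on the support of $u_0$. Where $\phi>0$, the Schwarz lemma gives
\[
\Box\big(2\log\phi+\log\tr_g\omega_0-(\Lambda_0+1)w\big)\le2\phi^{-2}-\tr_g\omega_0.
\]
At a maximum of the function in parentheses, either $t=0$ or $\phi^2\tr_g\omega_0\le2$. Since $0\le w\le CT'$, this bounds $\tr_g\omega_0$ on $Z\times[0,T']$.

Next, $\Box R\ge R^2/n$. At a negative minimum of $\phi^2R$ over $\{\phi\ge0\}$ with $t>0$, we have $\p R=-2R\,\p\phi/\phi$, and so
\[
0\ge\Box(\phi^2R)\ge\phi^2R^2/n+6R.
\]
Thus $\phi^2R\ge-6n$ there, and $R$ is bounded below on $Z\times[0,T']$ independently of $j$. This bounds the volume form from above, and the claim follows.
\end{proof}

By Claim \ref{local} and the local estimates for the K\"ahler-Ricci flow \cite{SW,CLT}, a subsequence of $g_j(t)$ converges in $C^\infty_{loc}(M\times[0,T))$ to a solution $g(t)$ of \eqref{krf}. A further subsequence of $w_j$ converges to a function $w$ as in (2).

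Any path from $x$ to $y$ lies in $X_j$ for large $j$. By \eqref{dist}, its $g_j(t)$-length is at least $u_0(x)-u_0(y)-2C\sqrt t$. Passing to the limit gives (1). By (1), bounded sets of $g(t)$ are relatively compact, so $g(t)$ is complete. \qed

\section{Proof of Theorem \ref{surface}}

Up to a constant rescaling of time, \eqref{krf} is a Ricci flow. Let $\mathcal N_{x,t}(\tau)$ denote its pointed Nash entropy, which is nonpositive and nonincreasing in $\tau$. We use the following results.
\begin{enumerate}
\item[(B1)] There is $\e>0$ such that $\mathcal N_{x,t}(r^2)\ge-\e$ implies $|\Rm|(x,t)\le(\e r)^{-2}$ \cite[\S10]{B1}.
\item[(B2)] Consider pointed Ricci flows on compact four-manifolds whose backward existence times tend to infinity. Suppose their Nash entropies converge, for every $\tau>0$, to the same constant $W>-\infty$. Then a subsequence converges to a complete gradient shrinking soliton of entropy $W$ on an orbifold with isolated singularities. The convergence is smooth on compact subsets of the regular part \cite[\S2]{B2}.
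\item[(B3)] A smooth complete nonflat gradient shrinking K\"ahler-Ricci soliton of complex dimension two is biholomorphic to a del Pezzo surface, to $\C\times\mathbb P^1$, or to the blowup of $\C^2$ or $\C\times\mathbb P^1$ at a point \cite{BCCD,LW}. In particular it contains a compact holomorphic curve.
\end{enumerate}

Choose $T_1<\min(T,1)$ with $C\sqrt{T_1}<1/2$, where $T$ and $C$ come from Theorem \ref{main} with $K=1$. The metric $h$ satisfies a Sobolev inequality with a universal constant, so $g_0$ satisfies one with a constant depending on $\lambda$. Since $R(g_0)\ge-1$, Perelman's entropy $\mu(g_0,\tau)$ is at least $-Y(\lambda)$ for $\tau\le2$. By its monotonicity \cite{P}, we have $\mathcal N_{x,t}(\tau)\ge-Y$ for $\tau\le t\le T_1$.

Suppose the curvature estimate fails. Then there are flows $(M_i,g_i(t))$ as in the theorem and points with $t_i\le T_1$ and $t_i|\Rm|(x_i,t_i)\to\infty$. By (B1), $\mathcal N_{x_i,t_i}(r_i^2)<-\e$ for some $r_i$ with $r_i^2/t_i\to0$. By monotonicity and the pigeonhole principle, after passing to a subsequence there are $\tau_i$ with $r_i^2\ll\tau_i\ll t_i$ and $W\in[-Y,-\e]$ such that $\mathcal N_{x_i,t_i}(\tau\tau_i)\to W$ for every $\tau>0$. Rescale by $\tau_i^{-1}$ and apply (B2). We obtain a shrinking soliton $X$, which is not flat $\R^4$ because $W<0$. The parallel complex structures subconverge, so the regular part of $X$ is K\"ahler.

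A compact connected subset of the regular part corresponds to subsets of $M_i$ of diameter $O(\sqrt{\tau_i})$ at some time before $T_1$. By Theorem \ref{main}(1), for large $i$ these subsets lie in $h$-balls of radius less than $1$. So they lie in open sets $U_i$ diffeomorphic to $\R^4$, on which the K\"ahler forms are exact. Hence the regular part of $X$ contains no compact holomorphic curve. By (B3), $X$ has an orbifold point.

Rescale once more at this point and take a diagonal sequence. We find annuli in $U_i$ whose rescaled K\"ahler structures $(J_i,\omega_i)$ converge smoothly to an annulus in $\C^2/\Gamma$. Here $\Gamma\subset U(2)$ is nontrivial and acts freely on $S^3$. The middle hypersurface $\Sigma\cong S^3/\Gamma$ bounds a compact domain $V\subset U_i$. By the Mayer-Vietoris sequence in $S^4$, the domain $V$ is a rational homology ball.

We claim that $V$ lies on the inner side of $\Sigma$. Since $H^2(\Sigma;\R)=0$, the forms $\omega_i$ have primitives $\alpha_i$ near $\Sigma$ which converge to the standard Liouville form. Since $H^1(\Sigma;\R)=0$ and $\omega_i$ is exact on $U_i$, Stokes' theorem gives
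\[
\int_{\p V}\alpha_i\wedge\omega_i=\int_V\omega_i^2>0.
\]
This determines the orientation of $\p V$ and proves the claim.

The canonical bundle of $J_i$ is topologically trivial on $U_i$. On $\Sigma$ its first Chern class corresponds, up to sign, to the character $\det$ under the isomorphism $H^2(\Sigma;\mathbb Z)\cong\operatorname{Hom}(\Gamma,U(1))$. Hence $\Gamma\subset SU(2)$.

For a compact almost complex four-manifold with boundary $\Sigma$, the number $c_1^2-2\chi-3\sigma$ depends only on the homotopy class of the almost complex structure along the boundary \cite[\S4]{Go}. For $V$ it equals $-2$. The minimal resolution of the unit ball in $\C^2/\Gamma$ has $c_1=0$, $\chi=1+k$ and $\sigma=-k$, where $k\ge1$ is the number of exceptional curves. For it the number equals $k-2$. This contradiction proves the curvature estimate.

The injectivity radius estimate follows from Perelman's noncollapsing theorem \cite{P} and \cite{CGT}. Finally, $R\ge-1$ is preserved, so $\Vol(g(T_1))\le e^{T_1}\Vol(g_0)$. For fixed $(M,h)$, Shi's derivative estimates and Cheeger-Gromov compactness applied to $(J,g(T_1))$ give the last assertion. \qed

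\section{Proof of Theorem \ref{mean}}

We use the following theorem of Dodziuk \cite{Do}.
\begin{enumerate}
\item[(D)] If two metrics on a compact manifold are equivalent with constant $\lambda$, then the $j$-th eigenvalues of their Hodge Laplacians agree up to a factor depending only on $\lambda$ and the dimension.
\end{enumerate}
The K\"ahler condition lets us pass from the Hodge Laplacian to Dolbeault operators.

\begin{lma}\label{weitz}
Let $E$ be a Hermitian bundle over a K\"ahler manifold, with a unitary connection $A$ of curvature $F_A$. Let $D=\sqrt2(\bar\p_A+\bar\p_A^*)$ act on $\Lambda^{p,*}\otimes E$. For smooth compactly supported $\psi$,
\[
\|d_A\psi\|^2+\|d_A^*\psi\|^2\le\|D\psi\|^2+C(n)\sup|F_A|\,\|\psi\|^2.
\]
\end{lma}

\begin{proof}
The Levi-Civita connection preserves $\Lambda^{p,*}$. Each of $D^2$ and $d_Ad_A^*+d_A^*d_A$ is the sum of $\nabla^*\nabla$, a term linear in the Riemann tensor which does not involve $A$, and a term linear in $F_A$. The Riemann terms agree, since for the trivial connection the two operators are $2\Delta_{\bar\p}$ and $\Delta_d$, which are equal.
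\end{proof}

To prove the theorem we may take $K=1$, as in Lemma \ref{small}. For $x\in M$, let $B_r$ be the ball of radius $r$ in $(T_xM,h)$. Pull back $h$ and $(J,g_0)$ to $B_1$ by $\exp_x$. By Rauch's theorem, the pullback of $h$ is within a factor $2$ of the Euclidean metric. By \cite{CGT}, its injectivity radius at points of $B_{1/2}$ is at least $10\e$, for some $\e=\e(n)<1/100$. The Poincar\'e lemma gives $\omega_0=d\alpha$ on $B_1$ with $|\alpha|\le C(n,\lambda)$. For $k\in[-1,1]$, let $D$ be the operator of Lemma \ref{weitz} with $p=0$ and the connection $d-\sqrt{-1}k\alpha$ on the trivial line bundle.

Fix a real even Schwartz function $\phi$ with $\phi(0)=1$ whose Fourier transform is supported in $[-\e,\e]$. Extend $D$ from $B_{7/8}$ to a graded Dirac operator on a complete manifold. By finite propagation speed, for $0<\tau\le1$ the kernel of $\phi(\tau D)^2$ at $(y,y)$, with $y\in B_{1/2}$, depends only on the data in the $h$-ball of radius $2\e$ about $y$. That ball is identified with the ball of the same radius in $T_{\exp_xy}M$, and the connection on it is determined up to gauge by its curvature. Hence
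\[
e_\tau(y)=\operatorname{str}\big(\phi(\tau D)^2(y,y)\big)
\]
descends to a smooth function on $M$.

\begin{claim}\label{index}
$\int_Me_1\,dV_{g_0}=\int_M\Td(M,J)\,e^{k\omega_0/2\pi}$.
\end{claim}

\begin{proof}
We have $\p_\tau\phi(\tau D)^2=DG$, where $G=2(\phi\phi')(\tau D)$ is odd and has the same bound on its propagation. For $\zeta\in C_c^\infty(B_{1/2})$, the supertrace identity gives
\[
\operatorname{Str}(\zeta DG)=-\tfrac12\operatorname{Str}([D,\zeta]G),
\]
and $[D,\zeta]$ is Clifford multiplication by $d\zeta$. So $\p_\tau e_\tau$ is the divergence of a vector field built from the diagonal of the kernel of $G$. This vector field descends to $M$ for the same reason as $e_\tau$. Thus $\int_Me_\tau\,dV_{g_0}$ is independent of $\tau$.

As $\tau\to0$, the diagonal of $\phi(\tau D)^2$ has an expansion $\sum_jc_j(\phi)a_j\tau^{2j-2n}$, where the $a_j$ are the heat coefficients of $D^2$ and $c_n(\phi)=\phi(0)^2$; see \cite{Roe}. By the local index theorem, $e_\tau\,dV_{g_0}$ converges uniformly to the top degree part of the Chern-Weil form of $\Td\cdot e^{k\omega_0/2\pi}$.
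\end{proof}

\begin{claim}\label{trace}
$\int_{B_{1/2}}|e_1|\,dV_{g_0}\le C(n,\lambda)$.
\end{claim}

\begin{proof}
Let $H_m$ be the completion of the smooth sections compactly supported in $B_{3/4}$ under the norm $(\sum_{i\le m}\|D^i\psi\|^2)^{1/2}$. By Lemma \ref{weitz} and the bound on $\alpha$,
\[
\|d\psi\|^2+\|d^*\psi\|^2\le C\|\psi\|_{H_1}^2.
\]
Place $B_1$ in a fixed flat torus, and extend $g_0$ from $B_{3/4}$ to a Riemannian metric on the torus which is $2\lambda$-equivalent to the flat one. By (D) and the min-max principle, the $j$-th singular value of the inclusion $H_1\to H_0$ is at most $Cj^{-1/2n}$. The same holds for $H_{m+1}\to H_m$, as one sees from the map $\psi\mapsto(\psi,D\psi,\dots,D^m\psi)$. So the singular values of $H_{n+1}\to H_0$ are at most $Cj^{-(n+1)/2n}$, and its Hilbert-Schmidt norm is at most $C(n,\lambda)$.

By finite propagation speed and the spectral theorem, $\phi(D)$ maps $L^2(B_{1/2})$ to $H_{n+1}$ with norm at most $C(n)$. Therefore
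\[
\int_{B_{1/2}}|e_1|\,dV_{g_0}\le\|\phi(D)\mathbf 1_{B_{1/2}}\|_{HS}^2\le C(n,\lambda).\qedhere
\]
\end{proof}

The geodesic flow of $h$ preserves the Liouville measure. Hence $\int_M|e_1|\,dV_h$ equals the integral over $x\in M$ of the Euclidean mean of $|e_1\circ\exp_x|$ on $B_{1/2}$. By Claims \ref{index} and \ref{trace},
\[
\Big|\int_M\Td(M,J)\,e^{k\omega_0/2\pi}\Big|\le C(n,\lambda)\Vol(g_0)\qquad\text{for all }k\in[-1,1].
\]
The integral is a polynomial of degree $n$ in $k$, so its coefficients satisfy a bound of the same form. The coefficient of $k^{n-1}$ is $\frac12(2\pi)^{-n}\int_MR\,dV_{g_0}$. This proves the first assertion.

Let $V(t)=\Vol(g(t))$. Then $|V'(0)|\le CKV(0)$. The class $[\omega(t)]$ is affine in $t$, so by the Hodge index theorem $V^{1/n}$ is concave on $[0,T)$. Thus
\[
(1-t/T)^n\le V(t)/V(0)\le(1+CKt)^n,
\]
which proves the second assertion. \qed

\section{Proof of Theorem \ref{finite}}

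Fix a smooth subbundle $E\subset M\times\C^m$ with the induced connection. For $(J,g_0)\in S(\lambda,h)$, let $D$ be the operator of Lemma \ref{weitz} with $p=0$ or $p=1$. The curvature and second fundamental form of $E$ are bounded independently of $(J,g_0)$. So each $\psi\in\ker D$, regarded as a $\C^m$-valued form, satisfies
\[
\|d\psi\|^2+\|d^*\psi\|^2\le C(E,h,\lambda)\|\psi\|^2.
\]
By (D) and the min-max principle, $\dim\ker D$ is bounded on $S(\lambda,h)$. By the index theorem, so are
\[
\int_M\ch(E)\Td(M,J)\qquad\text{and}\qquad\int_M\ch(E)\ch(\Lambda^{1,0}_J)\Td(M,J).
\]

The classes $\ch(E)$ span $H^{\mathrm{even}}(M;\mathbb Q)$. By Poincar\'e duality, $\Td(M,J)$ and $\ch(\Lambda^{1,0}_J)\Td(M,J)$ therefore range over a bounded set. Their denominators depend only on $n$, so they take finitely many values. Since the Todd class is invertible, $\ch(\Lambda_J^{1,0})$ takes finitely many values, and hence so do the rational Chern classes. The torsion of $H^*(M;\mathbb Z)$ is finite, and the first assertion follows.

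The forms $\omega_0$ are bounded with respect to $h$, so only finitely many integral K\"ahler classes occur. By Kodaira's theorem, each is the first Chern class of an ample line bundle on the corresponding $(M,J)$. By the first assertion and Riemann-Roch, these polarized manifolds have finitely many Hilbert polynomials. Matsusaka's theorem \cite{Ma} states that smooth polarized varieties with a given Hilbert polynomial form a bounded family. Hence there are finitely many deformation types. \qed

\end{document}
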